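\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Om}{\Omega^{ch}(\mathbb H)}
\newcommand{\OmG}{\Omega^{ch}(\mathbb H,\Gamma)}
\newcommand{\cO}{\mathcal O}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Chiral de Rham complex and the eta function]{Chiral de Rham complex, the eta function and lifting of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a congruence subgroup. Dai described, in terms of modular forms, the $\Gamma$-invariant sections of the chiral de Rham complex on the upper half plane that are holomorphic at the cusps, and he gave two formulas lifting modular forms to such sections. We give short proofs of these results. The description follows from one observation: once the free fields are rescaled by $\eta^4$, the modular group acts on sections by the ordinary slash operators. The two lifting formulas turn out to be cases of a single formula, whose invariance comes from the Leibniz rule.
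\end{abstract}

\maketitle

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every complex manifold a sheaf of vertex algebras, the chiral de Rham complex. Its global sections have been studied for projective spaces \cite{MS}, compact Ricci-flat K\"ahler manifolds \cite{S} and curves of higher genus \cite{SX}. This paper concerns the upper half plane $\mathbb H$. For a congruence subgroup $\Gamma\subset SL(2,\mathbb Z)$, Dai \cite{D2} determined the space $\OmG$ of $\Gamma$-invariant sections that are holomorphic at the cusps. Our aim is a simpler proof of his theorem, including its explicit formulas.

Write $\cO=\cO(\mathbb H)$. As a vector space $\Om=V\otimes\cO$, where $V$ has a basis of monomials in the even variables $a_{-i},b_{-i}$ and the odd variables $\psi_{-i},\phi_{1-i}$ $(i\geq1)$. The \emph{part} of a monomial is the number of factors $b,\phi$ minus the number of factors $a,\psi$. Let $V[n]$ be the span of the monomials of part $n$, and put
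\[
W_n=\bigoplus_{m\geq n}V[m]\otimes\cO .
\]
The suffix $(k,l)$ selects conformal weight $k$ and fermionic charge $l$. We set $W_n(k,l)_0^\Gamma=W_n(k,l)\cap\OmG$, and $M_{2n}(\Gamma)$ is the space of modular forms of weight $2n$.

\begin{theorem}[{\cite[Theorem 3.5]{D2}}]\label{thmA}
For all integers $n,k,l$, the projection $\alpha_n:W_n\to V[n]\otimes\cO$ induces an exact sequence
\begin{equation}\label{exact}
0\longrightarrow W_{n+1}(k,l)^\Gamma_0\longrightarrow W_n(k,l)^\Gamma_0\overset{\alpha_n}{\longrightarrow}V[n](k,l)\otimes M_{2n}(\Gamma)\longrightarrow0 .
\end{equation}
\end{theorem}

The explicit liftings involve Dai's operator $D$, which is recalled in Section \ref{secD}.

\begin{theorem}[{\cite[Theorem 1.1]{D2}}]\label{thmB}
Let $w\in V$ be a monomial of part $n$.
\begin{enumerate}
\item If $n>0$ and $f\in M_{2n}(\Gamma)$, then
\begin{equation}\label{lift1}
\sum_{m\geq0}\frac{(2n-1)!}{m!\,(m+2n-1)!}\,D^m(w)f^{(m)}
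\end{equation}
belongs to $\OmG$ and is congruent to $wf$ modulo $W_{n+1}$.
\item If $n=0$, then
\begin{equation}\label{lift0}
w+\frac{\pi i}{6}\sum_{m\geq1}\frac1{m!\,(m-1)!}\,D^m(w)E_2^{(m-1)}
\end{equation}
belongs to $\Omega^{ch}(\mathbb H,SL(2,\mathbb Z))$ and is congruent to $w$ modulo $W_1$.
\end{enumerate}
Both sums are finite.
\end{theorem}

In \cite{D2}, Theorem \ref{thmA} is deduced from Theorem \ref{thmB} and a lemma of \cite{D1} on the associated graded action. Theorem \ref{thmB} is proved there with a completed enveloping algebra and the Casimir operator, and weight zero needs a second argument with a twisted group action. The simplest earlier proof of surjectivity in \eqref{exact} that we know is due to Dai and Song \cite[Section 3]{DS}, who work with forms meromorphic at the cusps. They use the uniform lifting $\sum_m \frac1{m!}D^m(w)(\frac{\pi i}{6}E_2)^mf$. Its invariance rests on a closed formula for the $SL(2,\mathbb R)$-conjugates of $D^m(w)$, which they obtain by computing all powers of the infinitesimal action, exponentiating, and checking the group law. An analogue of Theorem \ref{thmA} for the vector bundle attached to a vertex operator algebra is proved in \cite{BCFMN}.

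Our proof of Theorem \ref{thmA} uses no Lie algebra action, no operator $D$ and no correction terms. The modular group multiplies the nowhere vanishing form $\eta^4d\tau$ by constants. It therefore multiplies the free fields of the local coordinate $\int\eta^4d\tau$ by constants. Writing sections in these fields gives a triangular automorphism $\Phi$ of the vector space $\Om$ that turns the action of $SL(2,\mathbb Z)$ into a direct sum of slash actions. This yields at once
\begin{equation}\label{iso}
\Phi:\ \bigoplus_{n}V[n]\otimes M_{2n}(\Gamma)\overset{\sim}{\longrightarrow}\OmG .
\end{equation}
For Theorem \ref{thmB} we observe that \eqref{lift1} and \eqref{lift0} are the same expression in a pair of functions $(f,h)$ with $f'=2nh$. One application of the Leibniz rule shows that this expression is equivariant. No completion, Casimir operator or conjugation formula is needed.

\smallskip
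\noindent\emph{Remark.} Several ingredients have earlier sources. Song \cite{S} (see also \cite[Section 3.1]{SX}) rescales the free fields by a K\"ahler metric, and obtains the new field $a$ by applying the chiral differential to the new $\psi$. We do the same with the holomorphic form $\eta^4d\tau$, so that no curvature terms arise. The primitive of $\eta^4$ is a classical affine coordinate for the modular group, used for example by Connes and Moscovici \cite{CM}. The coefficients in \eqref{lift1} are those of the Cohen--Kuznetsov series (see \cite{CMZ}), and \eqref{dotfm} below is the infinitesimal form of the transformation law of that series and of its weight zero version in \cite[Section 6.1]{D2}.

\smallskip
The paper is organized as follows. Section \ref{sec2} recalls the construction of $\Om$ with its group action, and the product formula for $\Delta$. These are the only results that we quote. Theorem \ref{thmA} is proved in Section \ref{sec3} and Theorem \ref{thmB} in Section \ref{sec4}. In Section \ref{sec5} we read off the character of $\OmG$.

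\section{Recollections}\label{sec2}

\subsection{Chiral de Rham Complex on $\mathbb H$}
Let $\tau$ be the coordinate on $\mathbb H$ and $\partial=d/d\tau$. We write $wf$ for $w\otimes f\in V\otimes\cO$. The even operators $a_i,b_i$ and the odd operators $\phi_i,\psi_i$ $(i\in\mathbb Z)$ act on $\Om$, with nonzero supercommutators $[a_i,b_{-i}]=[\phi_i,\psi_{-i}]=1$. Here
\[
a_0=\partial,\qquad b_0=\tau
\]
act on $\cO$, and the others act on $V$ as multiplications or, up to sign, partial derivatives. Consequently:
\begin{equation}\label{degrees}
\begin{gathered}
b_i\ (i\neq0)\text{ and all }\phi_i\text{ raise the part by }1;\\
a_i\ (i\neq0)\text{ and all }\psi_i\text{ lower it by }1;\qquad a_0\text{ preserves it}.
\end{gathered}
\end{equation}
The conformal weight of a monomial is minus the sum of its subscripts, and its fermionic charge is the number of $\phi$'s minus the number of $\psi$'s. Each conformal weight space of $V$ is finite dimensional.

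We write $Y(v,z)=\sum v_{(r)}z^{-r-1}$. The vertex algebra $\Om$ is generated by $\cO$ and the four vectors
\[
a=a_{-1}1,\qquad c=b_{-1}1,\qquad\phi=\phi_01,\qquad\psi=\psi_{-1}1 .
\]
With $\bar b(z)=\sum_{i\neq0}b_iz^{-i}$, their fields are $\sum a_iz^{-i-1}$, $\partial_z\bar b(z)$, $\sum\phi_iz^{-i}$ and $\sum\psi_iz^{-i-1}$. The field of a function is
\begin{equation}\label{Yf}
Y(f,z)=f+\sum_{i\geq1}\frac{f^{(i)}}{i!}\,\bar b(z)^i ,\qquad f\in\cO .
\end{equation}
Each mode of \eqref{Yf} acts on a given vector by a finite sum. Put $J=\phi_0\psi_{-1}1$ and $Q=a_{-1}\phi_01$. Up to sign, $Q_{(0)}=\sum_i a_{-i}\phi_i$ is the chiral differential.

For $g=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in SL(2,\mathbb R)$ put $j=j_g=\gamma\tau+\delta$ and $f|_{2n}g=j^{-2n}f(g\tau)$. By \cite{MSV}, coordinate changes act on the chiral de Rham complex by vertex algebra automorphisms that commute with $Q_{(0)}$. The changes $\tau\mapsto g\tau$ give the right action $\pi$ of $SL(2,\mathbb R)$ determined by
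\begin{equation}\label{action}
\begin{gathered}
\pi(g)f=f(g\tau),\qquad\pi(g)c=c\,j^{-2},\qquad\pi(g)\phi=\phi\,j^{-2},\\
\pi(g)\psi=\psi\,j^{2},\qquad\pi(g)a=a\,j^2+J\,(j^2)' .
\end{gathered}
\end{equation}
In particular, translations act by $wf(\tau)\mapsto wf(\tau+t)$.

\subsection{Cusps and the Eta Function}
If $v\in\Om$ is $\Gamma$-invariant and $\rho\in SL(2,\mathbb Z)$, then $\pi(\rho)v$ is fixed by a nontrivial translation, so its coefficient functions are periodic. The section $v$ is \emph{holomorphic at the cusps} if, for every $\rho$, these functions have no Fourier terms of negative index.

Let $R\subset\cO$ be the ring of functions that are bounded on some half plane $\operatorname{Im}\tau\geq y_0$. Cauchy's estimate gives $\partial R\subset R$. A periodic function lies in $R$ exactly when it has no Fourier terms of negative index. Hence
\begin{align}
\OmG&=\{v\in\Om^\Gamma:\ \pi(\rho)v\in V\otimes R\text{ for all }\rho\in SL(2,\mathbb Z)\},\label{cusp1}\\
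M_{2n}(\Gamma)&=\{f\in\cO:\ f|_{2n}g=f\text{ for }g\in\Gamma,\ \ f|_{2n}\rho\in R\text{ for }\rho\in SL(2,\mathbb Z)\}.\label{cusp2}
\end{align}

The function $\eta^4=e^{\pi i\tau/3}\prod_{m\geq1}(1-e^{2\pi im\tau})^4$ has no zeros on $\mathbb H$, and its sixth power is the modular form $\Delta$ of weight $12$ \cite[Chapter VII]{Se}. Taking sixth roots, and differentiating the product, we get
\begin{equation}\label{eta}
\eta^4|_2g=\kappa(g)\,\eta^4\quad(g\in SL(2,\mathbb Z)),\qquad\frac{(\eta^4)'}{\eta^4}=\frac{\pi i}3E_2\in R,
\end{equation}
where $\kappa(g)$ is a sixth root of unity.

\section{Invariant Global Sections}\label{sec3}

\subsection{Rescaled Free Fields}
Let $u\in\cO$ be nowhere zero, and put
\[
c^u=c\,u,\qquad\phi^u=\phi\,u,\qquad\psi^u=\psi\,u^{-1},\qquad a^u=Q_{(0)}\psi^u=a\,u^{-1}+J\,(u^{-1})' .
\]
Fix a basis of $V$ consisting of monomials
\[
w=(x_1)_{(r_1)}\cdots(x_s)_{(r_s)}1,\qquad x_i\in\{a,c,\phi,\psi\},\quad r_i\leq-1 .
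\]
Define linear maps $\Phi_u$ and $\sigma(g)$ on $\Om$ by setting, for a basis element $w$ of part $n$,
\begin{equation}\label{Phi}
\Phi_u(wf)=(x_1^u)_{(r_1)}\cdots(x_s^u)_{(r_s)}\,(u^{-n}f),\qquad\sigma(g)(wf)=w\,(f|_{2n}g).
\end{equation}
Clearly $\Phi_1$ is the identity. Also $\Phi_{\kappa u}=\Phi_u$ for every constant $\kappa\neq0$, because the modes contribute $\kappa^n$ and the function contributes $\kappa^{-n}$.

\begin{lemma}\label{cov}
For $g\in SL(2,\mathbb R)$ we have $\pi(g)\Phi_u=\Phi_{u|_2g}\,\sigma(g)$.
\end{lemma}

\noindent{\it Proof:} For $x\in\{c,\phi,\psi\}$, the nonnegative modes of $x$ and of functions annihilate $\cO$, so $(xf)_{(-1)}h=x\,fh$ for $f,h\in\cO$. Thus \eqref{action} gives $\pi(g)x^u=x^{u|_2g}$. Applying $Q_{(0)}$ to the case $x=\psi$ gives the case $x=a$. Finally $\pi(g)(u^{-n}f)=(u|_2g)^{-n}(f|_{2n}g)$. Now apply the automorphism $\pi(g)$ to the definition of $\Phi_u(wf)$. \qed

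\begin{lemma}\label{tri}
The map $\Phi_u-1$ sends $W_n(k,l)$ into $W_{n+1}(k,l)$, and $\Phi_u$ is bijective on each $W_n(k,l)$. If $u'/u\in R$, then $\Phi_u(V\otimes R)=V\otimes R$.
\end{lemma}

\noindent{\it Proof:} Let $x\in\{a,c,\phi,\psi\}$ have part $\epsilon=\pm1$. Then
\begin{equation}\label{field}
Y(x^u,z)=\no{Y(x,z)Y(u^\epsilon,z)}+\delta_{x,a}\,Y(J,z)Y((u^{-1})',z).
\end{equation}
By \eqref{degrees}, the modes of $x$ send $W_m$ into $W_{m+\epsilon}$, and every term of \eqref{Yf} after the first raises the part. The last term of \eqref{field} preserves $W_m$ and occurs only when $\epsilon=-1$. Therefore
\[
x^u_{(r)}v\equiv u^\epsilon x_{(r)}v\pmod{W_{m+\epsilon+1}},\qquad v\in W_m,\quad r\leq-1 .
\]
Using this for each factor in \eqref{Phi}, we get $\Phi_u(wf)\equiv wf$ modulo $W_{n+1}$. Since $x^u$ has the same weight and charge as $x$, the first assertion follows. The part is bounded in each conformal weight, so $\Phi_u^{-1}=\sum_{i\geq0}(1-\Phi_u)^i$ is a finite sum on every vector. This proves bijectivity.

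Suppose that $u'/u\in R$. Then each $u^mR$ $(m\in\mathbb Z)$ is stable under $\partial$, so the modes of $x$ and $J$ preserve $V\otimes u^mR$. By \eqref{Yf} and \eqref{field}, the modes of $x^u$ send $V\otimes u^mR$ into $V\otimes u^{m+\epsilon}R$. The exponents in \eqref{Phi} add up to zero, so $\Phi_u$ preserves $V\otimes R$. By the series above, so does $\Phi_u^{-1}$. \qed

\subsection{Invariant Sections and Modular Forms}\

\noindent{\it Proof of Theorem \ref{thmA}:} Take $\Phi=\Phi_{\eta^4}$. By Lemma \ref{cov} and \eqref{eta},
\[
\pi(g)\,\Phi=\Phi\,\sigma(g)\qquad\text{for all }g\in SL(2,\mathbb Z).
\]
By Lemma \ref{tri}, every section is uniquely of the form $\Phi(v)$ with $v=\sum_w wf_w$. It is $\Gamma$-invariant if and only if $v$ is fixed by $\sigma(\Gamma)$. By the same lemma, $\pi(\rho)\Phi(v)\in V\otimes R$ if and only if $\sigma(\rho)v\in V\otimes R$. Comparing \eqref{cusp1} with \eqref{cusp2}, we see that $\Phi(v)\in\OmG$ exactly when each $f_w$ is a modular form for $\Gamma$ whose weight is twice the part of $w$. This is \eqref{iso}.

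Since $\Phi$ is bijective on $W_n(k,l)$, it follows that
\[
W_n(k,l)^\Gamma_0=\Phi\Big(\bigoplus_{m\geq n}V[m](k,l)\otimes M_{2m}(\Gamma)\Big).
\]
As $\alpha_n\Phi=\alpha_n$ on $W_n$, the sequence \eqref{exact} is exact, and $\Phi$ splits it. \qed

\smallskip
For example, $\Phi_u(J)=\phi^u_{(-1)}\psi^u=J+b_{-1}u'/u$. So $\Phi(J)=J+\frac{\pi i}{3}b_{-1}E_2$, which is the corrected current $\tilde J$ of \cite{D2}.

\smallskip
\noindent\emph{Remark.} The proof applies to every subgroup of finite index in $SL(2,\mathbb Z)$. If $R$ is replaced by the ring of functions of at most exponential growth as $\operatorname{Im}\tau\to\infty$, it gives the version for forms meromorphic at the cusps, \cite[Theorem 2.1]{DS}.

\section{Lifting of Modular Forms}\label{sec4}

\subsection{The Operator $D$}\label{secD}
Put $F=a\,\tau^2+2J\tau$ and $H=-2a\,\tau-2J$. Dai's operator, in the notation of \cite[(3.5)]{DS}, is
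\[
D(A)=[F_{(0)},A]+[H_{(0)},A]\,b_0 .
\]
The operators $F_{(0)}$, $H_{(0)}$ and $b_0$ preserve $\cO$, and in Theorem \ref{thmB} the operators $D^m(w)$ are applied only to functions. We may therefore regard $A$ and $D(A)$ as linear maps $\cO\to\Om$, with $w\in V$ standing for the map $f\mapsto wf$.

Substitute $Y(\tau,z)=\tau+\bar b(z)$ and $Y(a,z)=z^{-1}\partial+\bar a(z)$ in the fields of $F$ and $H$. Taking residues gives
\begin{equation}\label{F0}
F_{(0)}=\tau^2\partial+2\tau N+S_1+S_2\,\partial,\qquad H_{(0)}=-2(\tau\partial+N),
\end{equation}
where
\begin{gather*}
N=\Res_z\big(\no{\bar a(z)\bar b(z)}+Y(J,z)\big),\\
S_1=\Res_z\big(\no{\bar a(z)\bar b(z)^2}+2\bar b(z)Y(J,z)\big),\qquad S_2=\Res_z z^{-1}\bar b(z)^2 .
\end{gather*}
(Operators of the same form as $S_1,S_2$ occur in \cite[Section 3.4]{SX}.) All three act on $V$ alone and preserve weight and charge. The operator $N=\sum_{i>0}(b_{-i}a_i+a_{-i}b_i)+J_{(0)}$ acts on $V[n]$ as $n$, and $S_i$ raises the part by $i$.

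Put $\ell_n=\tau^2\partial+2n\tau$. The Leibniz rule gives
\begin{equation}\label{Leib}
\partial^r\ell_n=\ell_{n+r}\,\partial^r+r(r+2n-1)\,\partial^{r-1}.
\end{equation}
Let $P_n$ be the span of the maps $v\partial^r:f\mapsto vf^{(r)}$ with $r\geq0$ and $v\in V[n+r]$. Its elements commute with translations, send $\cO$ into $W_n$, and send $R$ into $V\otimes R$.

\begin{lemma}\label{Dlem}
If $A\in P_n$, then $F_{(0)}A=D(A)+A\ell_n$ and $D(A)\in P_{n+1}$. Moreover $D^m(A)=0$ for large $m$.
\end{lemma}

\noindent{\it Proof:} By \eqref{F0}, $F_{(0)}=\tau^2\partial$ on $\cO$ and $[H_{(0)},A]=-2nA$. This gives the first identity. For $A=v\partial^r$, formulas \eqref{F0} and \eqref{Leib} then give
\[
D(A)=(S_1v)\partial^r+(S_2v)\partial^{r+1}-r(r+2n-1)\,v\partial^{r-1}\in P_{n+1}.
\]
Finally, $D$ preserves conformal weight, and the part is bounded in each weight. \qed

\subsection{One Formula for All Weights}
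Fix $n\geq0$ and a monomial $w$ of part $n$. On pairs $(f,h)\in\cO^2$ satisfying $f'=2nh$, define
\begin{equation}\label{pair}
(f,h)|g=\big(f|_{2n}g,\ \ h|_{2n+2}g-\gamma j^{-1}f|_{2n}g\big),\qquad g\in SL(2,\mathbb R).
\end{equation}
Differentiating the first component shows that the condition $f'=2nh$ is preserved. The logarithmic derivative of $j_{g_1g_2}(\tau)=j_{g_1}(g_2\tau)j_{g_2}(\tau)$ shows that \eqref{pair} is a right action. Set
\[
L(f,h)=\sum_{m\geq0}D^m(w)f_m,
\]
where
\[
f_0=f,\qquad f_m=C_m h^{(m-1)},\qquad C_m=\frac{(2n)!}{m!\,(m+2n-1)!}\quad(m\geq1).
\]
Then \eqref{lift1} is $L(f,f'/2n)$ and \eqref{lift0} is $L(1,\frac{\pi i}6E_2)$. By Lemma \ref{Dlem}, the sum is finite and $L(f,h)\equiv wf$ modulo $W_{n+1}$.

\begin{prop}\label{equiv}
For all $g\in SL(2,\mathbb R)$ we have $\pi(g)L(f,h)=L((f,h)|g)$.
\end{prop}

\noindent{\it Proof:} The claim is clear for translations. Together with the matrices $g_t=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ they generate $SL(2,\mathbb R)$, so, as in \cite{DS}, it is enough to treat $g_t$.

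We first recall why $-F_{(0)}$ is the infinitesimal generator of $\pi(g_t)$. Lemma \ref{cov} with $u=1$ gives $\pi(g_t)=\Phi_{(1+t\tau)^{-2}}\,\sigma(g_t)$. In each conformal weight this is a substitution followed by a finite matrix of differential operators depending smoothly on $t$. We may therefore differentiate in $t$ coefficientwise and use the product rule. The derivative at $t=0$ and $-F_{(0)}$ are derivations of $\Om$. They are equal, since by \eqref{action} and \eqref{F0} both send $f,c,\phi,\psi,a$ to $-\tau^2f'$, $-2c\tau$, $-2\phi\tau$, $2\psi\tau$, $2a\tau+2J$.

Now let $f,h,f_m$ denote the functions belonging to the moving pair $(f,h)|g_t$, and let a dot denote $d/dt$. Differentiating the action \eqref{pair} gives $-\dot f=\ell_nf$ and $-\dot h=\ell_{n+1}h+f$. With $f_{-1}=0$, these are the cases $m=0,1$ of
\begin{equation}\label{dotfm}
-\dot f_m=\ell_{n+m}f_m+f_{m-1}.
\end{equation}
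For $m\geq2$, formula \eqref{Leib} and $f'=2nh$ give
\[
-\dot f_m=C_m\,\partial^{m-1}(\ell_{n+1}h+f)=\ell_{n+m}f_m+C_m\big((m-1)(m+2n)+2n\big)h^{(m-2)} .
\]
The last coefficient is $m(m+2n-1)C_m=C_{m-1}$, so \eqref{dotfm} holds for all $m$. By Lemma \ref{Dlem}, the section $v_t=\sum_mD^m(w)f_m$ satisfies
\[
F_{(0)}v_t=\sum_{m\geq0}D^m(w)\big(\ell_{n+m}f_m+f_{m-1}\big)=-\dot v_t .
\]
Hence $\frac d{dt}\big(\pi(g_{-t})v_t\big)=\pi(g_{-t})(F_{(0)}v_t+\dot v_t)=0$, and $v_t=\pi(g_t)v_0$. \qed

\smallskip
\noindent{\it Proof of Theorem \ref{thmB}:} Let $n>0$ and $f\in M_{2n}(\Gamma)$. A pair is then determined by its first component. So $(f,f'/2n)$ is fixed by $\Gamma$, and all its $SL(2,\mathbb Z)$-translates lie in $R^2$.

Let $n=0$. The logarithmic derivative of $\eta^4|_2g=\kappa(g)\eta^4$ reads $\frac{\pi i}6E_2|_2g-\gamma j^{-1}=\frac{\pi i}6E_2$. So the pair $(1,\frac{\pi i}6E_2)\in R^2$ is fixed by $SL(2,\mathbb Z)$.

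Since $L$ sends pairs in $R^2$ into $V\otimes R$, both statements follow from Proposition \ref{equiv} and \eqref{cusp1}. \qed

\section{Character Formula}\label{sec5}

Put $(q)_s=\prod_{i=1}^s(1-q^i)$.

\begin{cor}[{\cite[Theorem 1.2]{D2}}]
The generating series of the dimensions of the conformal weight spaces of $\OmG$ is
\[
\sum_{m,n\geq0}\ \sum_{r=0}^n\ \sum_{s=0}^{m+n}\dim M_{2m}(\Gamma)\,\frac{q^{\,m+2n+r(r-1)/2+s(s-3)/2}}{(q)_r\,(q)_s\,(q)_{n-r}\,(q)_{m+n-s}} .
\]
\end{cor}

\noindent{\it Proof:} By \eqref{iso}, each monomial of part $m$ is counted $\dim M_{2m}(\Gamma)$ times, and this number is zero for $m<0$. We count monomials as in \cite{D2}. Products of $d$ variables of type $a$, $b$, $\psi$ or $\phi$ have generating series $q^e/(q)_d$, with $e=d$, $d$, $d(d+1)/2$ or $d(d-1)/2$ respectively. A monomial of part $m$ has $r$ factors $\psi$, $n-r$ factors $a$, $s$ factors $\phi$ and $m+n-s$ factors $b$, for unique $n,r,s$. Multiplying the four series gives the formula. \qed

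\end{document}
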